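\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\rm N}}
\newcommand{\M}{{\rm M}}
\newcommand{\K}{{\rm K}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Fibered Flat Orbifolds and Fiber Products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ratcliffe and Tschantz described each geometric fibration of a compact flat
orbifold by a generalized Calabi construction, whose structure group is finite
exactly when an orthogonally dual fibration exists. They went on to classify the
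fibrations over a 1-orbifold up to affine equivalence. We give short proofs of
these theorems, starting from Bieberbach's theorems.

We write each space group extension as a fiber product, and observe that an
isomorphism of two such products is, after a change of coordinates, a crossed
homomorphism into a real vector space. The classifications over a circle and over
an interval are read off from this.

Along the way we recover the description of the isometry group of a compact flat
orbifold. As an application, we recount the 273 classes of fibrations of compact,
connected, flat 3-orbifolds over a 1-orbifold.
\end{abstract}

\maketitle

\section{Introduction}
By an {\it $n$-space group} we mean a discrete and cocompact group $\Gamma$ of
isometries of Euclidean space $E^n$. The quotients $E^n/\Gamma$ are the compact,
connected, flat $n$-orbifolds. Ratcliffe and Tschantz \cite{R-T} matched the
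geometric fibrations of $E^n/\Gamma$ with the complete normal subgroups $\N$
of $\Gamma$.

The main result of their sequel \cite{R-T-II} has two parts. The first is the
generalized Calabi construction: $E^n/\Gamma$ is a product of two flat orbifolds
divided by a diagonally acting structure group, and this group is finite if and
only if $\N$ has an orthogonal dual (Theorems 3--6 of \cite{R-T-II}). The second
is the affine classification of the fibrations over a 1-orbifold, in all
dimensions (Theorems 22--26 of \cite{R-T-II}). In this paper, we prove both parts
in full. The first is Theorem \ref{T:calabi} below, and the second consists of
Theorems \ref{T:circle} and \ref{T:interval}.

The original proof of the first part is already short, but it rests on the
structure theory of normal subgroups and quotients of space groups in \cite{R-T}.
We replace that theory by a comparison of the ranks of two lattices.

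The larger saving is in the second part. In \cite{R-T-II}, an extension is built
from generators, an isomorphism is realized by an affinity of $E^n$, and the
blocks of its matrix are analyzed (Theorems 18 and 19 there). Three sets of
equivalence classes are then compared, and each of the two bases needs a further
argument. The later accounts \cite{R-T-B, R-T-Co} keep this route, and we know of
no other. We apply Bieberbach's rigidity theorem to the fiber group only, and never
to $\Gamma$. No block matrices appear, and the isomorphism problem is solved in
two paragraphs for a base of any dimension (Theorem \ref{T:iso}). Over an
interval, the answer also takes a simpler form: the two classifying involutions may
be conjugated {\it independently} by a torus.

The lemma on normalizers that we need also gives the theorem of
\cite{R-T-II} on $\Isom(E^n/\Gamma)$ (Theorem \ref{T:isom}). In the last section,
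we derive the 3-dimensional classification. We do not match our classes with
the IT numbers of the 3-space groups, and we do not treat the results of
\cite{R-T-II} on splitting and enantiomorphism.

Our tools are old. The fiber product description is Goursat's lemma.
Comparing two lifts by a crossed homomorphism into a centralizer is a standard
step in extension theory \cite{E-M} and in the Seifert construction \cite{L-R}.
Crossed homomorphisms also occur in Theorem 19 of \cite{R-T-II}, as a consequence
of the matrix calculation, and cohomology is used in \cite{R-T-B} to prove that
there are finitely many classes of fibrations in each dimension. The facts in
Lemma \ref{L:norm} are known; see \cite{C-V} for manifolds and \cite{G, R-T-II}
in general. What we add is the shorter route.

\section{Affinities and Isometries of a Compact Flat Orbifold}

In this section, we fix notation and describe the normalizer of a space group.
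Let $V$ be a Euclidean vector space. We write $a+A$ for the affinity
$x\mapsto a+Ax$ of $V$, and $\tau_u$ for the translation $u+I$. Then
\begin{equation}\label{E:conj}
(a+A)\,\tau_u\,(a+A)^{-1}=\tau_{Au}.
\end{equation}
We use the following theorems of Bieberbach (Chapter I of \cite{C}).
\begin{enumerate}
\item[(B1)] If $\M$ is a space group of $V$, then the group $\Pi$ of linear parts
of $\M$ is finite, and $L=\{u:\tau_u\in\M\}$ is a lattice in $V$, that is, a
discrete subgroup that spans $V$.
\item[(B2)] Each isomorphism between space groups is conjugation by an affinity.
\end{enumerate}

\begin{lemma}\label{L:eff}
Let $\M$ be a discrete group of isometries of $V$, and let $\alpha$ be an affinity
of $V$ such that $\alpha v\in\M v$ for all $v\in V$. Then $\alpha\in\M$.
\end{lemma}
\begin{proof}
The countably many affine subspaces $\{v:\alpha v=\mu v\}$, with $\mu\in\M$,
cover $V$. A proper affine subspace has measure zero, so one of them is $V$.
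\end{proof}

Let $\M$ be a space group of $V$, with $\Pi$ and $L$ as in (B1). Let $N_A(\M)$ and
$N_E(\M)$ be its normalizers among the affinities and the isometries of $V$. By
Lemma \ref{L:eff}, the group
$$\Aff(\M)=N_A(\M)/\M$$
acts effectively on $V/\M$; it is the group of affinities of this orbifold. We
denote the class of $\alpha$ by $\alpha_\star$. Conjugation defines a homomorphism
$\Omega:\Aff(\M)\to\Out(\M)$. Let $F$ be the subspace of vectors fixed by $\Pi$.
For $u\in F$, write $u_\star=(\tau_u)_\star$, and let $T=\{u_\star:u\in F\}$.

\begin{lemma}\label{L:norm}
Let $\M$ be a space group of $V$.
\begin{enumerate}
\item The affinities that centralize $\M$ are the $\tau_u$ with $u\in F$.
\item The map $\Omega$ is onto, with kernel $T$.
\item The center of $\M$ is $\{\tau_u:u\in F\cap L\}$, and $F\cap L$ spans $F$.
Thus $T\cong F/(F\cap L)$ is a torus, which is trivial exactly when the center is.
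\item The group $T$ has finite index in $N_E(\M)/\M$. Thus the isometries in
$N_E(\M)$ induce only finitely many outer automorphisms of $\M$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{E:conj}), an affinity that commutes with the translations of $\M$ is a
translation, and $\tau_u$ commutes with $a+A$ exactly when $Au=u$. This gives (1),
and (2) follows from (1) and (B2). The map $\Sigma=\sum_{A\in\Pi}A$ sends $V$ onto
$F$ and $L$ into $F\cap L$, which gives (3).

Only finitely many orthogonal maps preserve $L$, so the translations have finite
index in $N_E(\M)$. If $\tau_b\in N_E(\M)$, then taking commutators gives
$b-Ab\in L$ for all $A\in\Pi$. Summing, $kb-\Sigma b\in L$ with $k=|\Pi|$. Hence
$b$ lies in $F+k^{-1}L$, a group in which $F+L$ has finite index. This gives (4).
\end{proof}

The linear parts of $N_A(\M)$ normalize $\Pi$, and so they preserve $F$. Both $\M$
and the translations act trivially on $F$ in this way. Hence $\Aff(\M)$ acts
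linearly on $F$, through $\Out(\M)$, and
\begin{equation}\label{E:act}
s\,u_\star\,s^{-1}=(su)_\star\qquad(s\in\Aff(\M),\ u\in F).
\end{equation}

\begin{theorem}\label{T:isom}
If $\M$ is a space group of $V$, then $\Isom(V/\M)$ is a compact Lie group. Its
identity component is the torus $T$, whose dimension is the first Betti number of
$\M$. In particular, $\Isom(V/\M)$ is finite if and only if $\M/[\M,\M]$ is finite.
\end{theorem}
\begin{proof}
Each isometry of $V/\M$ lifts to an element of $N_E(\M)$ (Theorem 13.2.6 of
\cite{R}), so $\Isom(V/\M)=N_E(\M)/\M$. The inclusion of $T$ is continuous, since
$u_\star$ moves no point farther than $|u|$. Thus $T$ is a compact connected
subgroup of finite index, and so it is open and is the identity component.

A homomorphism $\M\to\R$ is determined by its restriction to $L$, which extends to
a $\Pi$-invariant linear form $f$ on $V$. Each such $f$ arises, from the
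homomorphism $a+A\mapsto f(a)$. Therefore $\dim\Hom(\M,\R)=\dim F$.
\end{proof}

\section{The Generalized Calabi Construction}

Let $\N$ be a normal subgroup of an $n$-space group $\Gamma$ with lattice $L$.
Let $V=\Span(\N)$ be the span of the vectors $u$ with $\tau_u\in\N$, and let
$W=V^\perp$. By (\ref{E:conj}), the linear parts of $\Gamma$ preserve $V$, and
hence $W$. So each $\gamma\in\Gamma$ acts on $E^n=V\times W$ as a pair of
isometries $(\ov\gamma,\gamma')$. Let $\ov\Gamma$ and $\Gamma'$ be the groups
formed by the two coordinates.

\vspace{.1in}
\noindent{\bf Definition:}
The subgroup $\N$ is {\it complete} if it is the kernel of $\gamma\mapsto\gamma'$.
In this case, let $\K$ be the kernel of $\gamma\mapsto\ov\gamma$. The
{\it structure group} is $G=\Gamma/\N\K$. If $\Span(\K)=W$, then $\K$ is also
complete, and it is called the {\it orthogonal dual} of $\N$.

\vspace{.1in}
Let $\N$ be complete. We regard $\N$ and $\K$ as discrete groups of isometries of
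$V$ and $W$, so that $\N\K=\N\times\K$. The group $\N$ is a space group of $V$,
since its translations span $V$. The group $\Gamma'$ is a space group of $W$, since
it contains with finite index the projection of $L$, which spans $W$ and has rank
$n-\dim V$. The {\it fibration determined by} $\N$ is the map
$$p_\N:E^n/\Gamma\to W/\Gamma',\qquad p_\N(\Gamma(v,w))=\Gamma'w.$$
By Theorems 4, 7 and 10 of \cite{R-T}, this is a geometric fibration with generic
fiber $V/\N$, every geometrically fibered structure on $E^n/\Gamma$ arises in this
way, and two such fibrations are affinely equivalent exactly when their pairs
$(\Gamma,\N)$ are isomorphic. As in \cite{R-T-II}, these facts supply the geometric
meaning of the theorems below. They are not used in the proofs.

\begin{theorem}\label{T:calabi}
Let $\N$ be a complete normal subgroup of an $n$-space group $\Gamma$.
\begin{enumerate}
\item The group $G$ acts effectively by isometries on each of $V/\N$ and $W/\K$.
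The orbit spaces are $V/\ov\Gamma$ and $W/\Gamma'$.
\item With $G$ acting diagonally, the map
$$\chi:E^n/\Gamma\to(V/\N\times W/\K)/G,\qquad\chi(\Gamma(v,w))=G(\N v,\K w),$$
is an isometry. It identifies $p_\N$ with the map induced by projection to $W/\K$.
\item The group $G$ is finite if and only if $\N$ has an orthogonal dual. In this
case, $\chi$ identifies $p_\K$ with the map induced by projection to $V/\N$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) As $\N$ is normal, $\Gamma$ acts on $V/\N$, with orbit space $V/\ov\Gamma$. By
Lemma \ref{L:eff}, an element $\gamma$ acts trivially exactly when $\ov\gamma\in\N$,
that is, when $\gamma\in\N\K$. The same argument applies to $W/\K$.

(2) The distance between two orbits is the infimum of the distances between their
points. Taking the infimum over $\N\times\K$ gives the product metric on
$V/\N\times W/\K$, and then taking it over $G$ gives the metric of $E^n/\Gamma$.
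Both maps to $W/\Gamma'$ send the class of $(v,w)$ to $\Gamma'w$.

(3) The translation subgroups $L\cap V$, $L\cap W$ and $L$ have finite index in
$\N$, $\K$ and $\Gamma$, respectively. Hence $G$ is finite if and only if
$(L\cap V)\oplus(L\cap W)$ has finite index in $L$. As $L\cap V$ has rank $\dim V$,
this says that $L\cap W$ spans $W$. The last claim is (2) with $\N$ and $\K$
interchanged.
\end{proof}

\noindent{\bf Remark 1.}
We have $\ov\Gamma/\N\cong G\cong\Gamma'/\K$. Thus
$V/\N\times W/\K\to E^n/\Gamma$ and $W/\K\to W/\Gamma'$ are regular orbifold
coverings with group $G$, and so is $V/\N\to V/\ov\Gamma$ when $G$ is finite. This
proviso is missing from Theorem 6 of \cite{R-T-II}: as noted in \cite{R-T-Co}, the
group $\ov\Gamma$ is not discrete when $G$ is infinite.

\section{The Affine Classification of Fibrations}

In this section, $\M$ and $\Delta$ are space groups of Euclidean spaces $V$ and
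$W$, with $\dim V+\dim W=n$. The symbols $F$, $T$ and $\Omega$ refer to $\M$.

\vspace{.1in}
\noindent{\bf Definition:}
Let $\Iso(\Delta,\M)$ be the set of isomorphism classes $[\Gamma,\N]$ of pairs in
which $\Gamma$ is an $n$-space group, $\N$ is a complete normal subgroup,
$\N\cong\M$, and $\Gamma/\N\cong\Delta$. A homomorphism $\eta:\Delta\to\Aff(\M)$
is {\it admissible} if $\Omega\eta$ has finite image. Its {\it fiber product} is the
group
$$\Gamma_\eta=\{(\alpha,\delta)\in N_A(\M)\times\Delta:\ \alpha_\star=\eta(\delta)\}.$$

The projection $\Gamma_\eta\to\Delta$ is onto, and we identify its kernel
$\M\times\{I\}$ with $\M$.

Conversely, let $[\Gamma,\N]\in\Iso(\Delta,\M)$. Choose an epimorphism
$q:\Gamma\to\Delta$ with kernel $\N$ and, by (B2), an affinity
$\phi:\Span(\N)\to V$ with $\phi\N\phi^{-1}=\M$. The action of $\Gamma$ on the
generic fiber gives the {\it monodromy}
$$\eta:\Delta\to\Aff(\M),\qquad\eta(q(\gamma))=(\phi\ov\gamma\phi^{-1})_\star.$$

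\begin{lemma}\label{L:prod}
If $\eta$ is admissible, then $(\Gamma_\eta,\M)$ represents an element of
$\Iso(\Delta,\M)$. If $[\Gamma,\N]\in\Iso(\Delta,\M)$, then any monodromy $\eta$ of
$(\Gamma,\N)$ is admissible, and $(\Gamma,\N)\cong(\Gamma_\eta,\M)$.
\end{lemma}
\begin{proof}
Let $\eta$ be admissible. By Lemma \ref{L:norm}(2), the first coordinates of
$\Gamma_\eta$ lie in finitely many cosets of $\{\tau_u:u\in F\}\M$, so their linear
parts form a finite group. Give $V$ an inner product invariant under this group.
Then $\Gamma_\eta$ acts on $V\times W$ by isometries. It is discrete, since a
sequence in $\Gamma_\eta$ tending to the identity eventually lies in $\M$, by the
discreteness of $\Delta$, and $\M$ is discrete. It is cocompact, since $\M X=V$ and
$\Delta Y=W$ imply $\Gamma_\eta(X\times Y)=V\times W$. The subgroup $\M$ has span
$V$ and is the kernel of the action on $W$, so it is complete.

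A monodromy is admissible by Lemma \ref{L:norm}(4) applied to $\N$. The
homomorphism $\gamma\mapsto(\phi\ov\gamma\phi^{-1},q(\gamma))$ from $\Gamma$ to
$\Gamma_\eta$ maps $\N$ isomorphically onto $\M$ and induces an isomorphism of the
quotients. Hence it is an isomorphism.
\end{proof}

In particular, $[\Gamma_\eta,\M]$ is the class denoted by $\psi([\eta])$ in
\cite{R-T-II}. A {\it crossed homomorphism for} $\eta$ is a map $c:\Delta\to F$
such that $c(\delta\epsilon)=c(\delta)+\eta(\delta)c(\epsilon)$ for all
$\delta,\epsilon\in\Delta$.

\begin{theorem}\label{T:iso}
Let $\eta$ and $\theta$ be admissible. Then
$(\Gamma_\eta,\M)\cong(\Gamma_\theta,\M)$ if and only if there are $g\in\Aff(\M)$,
$\beta\in\Aut(\Delta)$, and a crossed homomorphism $c$ for $\eta$ such that
$$g\,\theta(\beta(\delta))\,g^{-1}=c(\delta)_\star\,\eta(\delta)
\quad\hbox{for all}\ \delta\in\Delta.$$
\end{theorem}
\begin{proof}
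For $\phi\in N_A(\M)$ and $\beta\in\Aut(\Delta)$, the map
$(\alpha,\delta)\mapsto(\phi\alpha\phi^{-1},\beta^{-1}(\delta))$ is an isomorphism
from $\Gamma_\theta$ to the fiber product of
$\delta\mapsto\phi_\star\theta(\beta(\delta))\phi_\star^{-1}$. By (B2), these maps
induce all pairs of automorphisms of $\M$ and $\Delta$. So it suffices to show that
there is an isomorphism $f:\Gamma_\eta\to\Gamma_\theta$ inducing the identity on
$\M$ and on $\Delta$ if and only if $\theta(\delta)=c(\delta)_\star\eta(\delta)$
for some crossed homomorphism $c$.

Given such an $f$, write $f(\alpha,\delta)=(\hat\alpha,\delta)$. As $f$ fixes $\M$
pointwise, $\alpha$ and $\hat\alpha$ conjugate $\M$ in the same way. By
Lemma \ref{L:norm}(1), we have $\hat\alpha\alpha^{-1}=\tau_u$ with $u\in F$.
Replacing $\alpha$ by $\alpha\mu$, with $\mu\in\M$, replaces $\hat\alpha$ by
$\hat\alpha\mu$, so $u=c(\delta)$ depends only on $\delta$. Thus
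\begin{equation}\label{E:f}
f(\alpha,\delta)=(\tau_{c(\delta)}\alpha,\delta),
\end{equation}
and $\theta(\delta)=c(\delta)_\star\eta(\delta)$. Conversely, for any
$c:\Delta\to F$ satisfying this last equation, (\ref{E:f}) defines a bijection
$\Gamma_\eta\to\Gamma_\theta$. For $(\alpha,\delta)$ and $(\alpha_1,\epsilon)$ in
$\Gamma_\eta$, formula (\ref{E:conj}) gives
$$\tau_{c(\delta)}\alpha\,\tau_{c(\epsilon)}\alpha_1
=\tau_{c(\delta)+\eta(\delta)c(\epsilon)}\,\alpha\alpha_1.$$
So (\ref{E:f}) is a homomorphism exactly when $c$ is a crossed homomorphism, and
then it fixes $\M$ pointwise, since $c(I)=0$.
\end{proof}

If $\M$ has trivial center, then $F=0$ and $\Omega$ is an isomorphism. This gives
Theorem 20 and Corollary 10 of \cite{R-T-II}:

\begin{corollary}\label{C:center}
If $\M$ has trivial center, then $\Iso(\Delta,\M)$ is in bijection with the set of
homomorphisms $\Delta\to\Out(\M)$ with finite image, taken up to conjugation in
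$\Out(\M)$ and automorphisms of $\Delta$.
\end{corollary}

\section{Fibrations over a 1-Orbifold}

In this section, $\Delta$ is either the infinite cyclic group
$C_\infty=\langle\delta\rangle$ or the infinite dihedral group
$D_\infty=\langle\delta_1,\delta_2\mid\delta_1^2,\delta_2^2\rangle$. The base is
a circle or a closed interval, respectively. Crossed homomorphisms correspond to
homomorphic sections of $F\rtimes\Delta\to\Delta$, so they may be prescribed on
generators, subject only to the defining relations.

\begin{theorem}\label{T:circle}
For any space group $\M$, the rule
$[\Gamma_\eta,\M]\mapsto\{\Omega\eta(\delta)^{\pm1}\}$ is a bijection from
$\Iso(C_\infty,\M)$ to the set of conjugacy classes of pairs
$\{\sigma,\sigma^{-1}\}$ of elements of finite order in $\Out(\M)$.
\end{theorem}
\begin{proof}
The element $\eta(\delta)$ can be any lift to $\Aff(\M)$ of any $\sigma$ of finite
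order. The vector $c(\delta)\in F$ is arbitrary, so the right side of the equation
in Theorem \ref{T:iso} runs over all lifts of $\sigma$, by Lemma \ref{L:norm}(2).
Finally, $\beta(\delta)=\delta^{\pm1}$.
\end{proof}

We call $s$ an {\it involution} if $s^2=1$, allowing $s=1$, and we allow repetition
in an unordered pair. An admissible $\eta:D_\infty\to\Aff(\M)$ is the same as a
pair of involutions $s_i=\eta(\delta_i)$ such that $\Omega(s_1s_2)$ has finite order.

\begin{theorem}\label{T:interval}
Let $\eta,\theta:D_\infty\to\Aff(\M)$ be admissible, let $s_i=\eta(\delta_i)$ and
$t_i=\theta(\delta_i)$, and let $E_i$ be the $(-1)$-eigenspace of $s_i$ on $F$.
The following are equivalent, with conjugacy taken in $\Aff(\M)$:
\begin{enumerate}
\item $(\Gamma_\eta,\M)\cong(\Gamma_\theta,\M)$.
\item $\{t_1,t_2\}$ is conjugate to $\{k_1s_1k_1^{-1},\,k_2s_2k_2^{-1}\}$ for some
$k_1,k_2\in T$.
\item $\{t_1,t_2\}$ is conjugate to $\{s_1,\,v_\star s_2\}$ for some
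$v\in E_1\cap E_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
The group $\Aut(D_\infty)$ is generated by the inner automorphisms, which only
conjugate $\theta$, and the exchange of $\delta_1$ and $\delta_2$. A crossed
homomorphism is a choice of vectors $x_i=c(\delta_i)$ with $x_i+s_ix_i=0$. So by
Theorem \ref{T:iso}, statement (1) says that $\{t_1,t_2\}$ is conjugate to
$$\{(x_1)_\star s_1,\ (x_2)_\star s_2\}\quad\hbox{for some}\ x_1\in E_1,\ x_2\in E_2.$$
In particular, (3) implies (1).

The group $\langle s_1,s_2\rangle$ acts on $F$ through a finite group. Choose an
invariant inner product on $F$, and let $P_i$ be the orthogonal projection onto
$E_i$. Then $u-s_iu=2P_iu$, and so (\ref{E:act}) gives
$$u_\star\,(x_\star s_i)\,u_\star^{-1}=(x+2P_iu)_\star s_i\qquad(u,x\in F).$$
Taking $x=0$ shows that (1) and (2) are equivalent.

Assume (1). Conjugating the pair by $u_\star$ with $u=-x_1/2$, we arrange that
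$x_1=0$. Conjugating further with $u\in E_1^\perp$ keeps $x_1=0$ and changes $x_2$
by an arbitrary element of $P_2(E_1^\perp)$. A vector of $E_2$ is orthogonal to
$P_2(E_1^\perp)$ exactly when it is orthogonal to $E_1^\perp$. Hence
$E_2=P_2(E_1^\perp)\oplus(E_1\cap E_2)$, and we can move $x_2$ into $E_1\cap E_2$.
This is (3).
\end{proof}

The equivalence of (1) and (3) is Theorem 25 of \cite{R-T-II}. With
Lemma \ref{L:prod}, it gives Theorem 26 there, and the case $F=0$ is Theorem 24.
Condition (2) is more convenient for counting. Let $X(\M)$ be the set of
involutions of $\Aff(\M)$ modulo conjugation by $T$. The group
$\Out(\M)=\Aff(\M)/T$ acts on $X(\M)$, and (2) may be restated as follows.

\begin{corollary}\label{C:X}
The set $\Iso(D_\infty,\M)$ is in bijection with the set of $\Out(\M)$-orbits of
unordered pairs in $X(\M)$ whose images in $\Out(\M)$ generate a finite group.
\end{corollary}

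\section{The 3-Dimensional Case}

In this section, we apply Theorem \ref{T:circle} and Corollary \ref{C:X} to the
17 types of 2-space group $\M$. We write $\Z_k$ for a cyclic group of order $k$,
and $D_k$ for a dihedral group of order $2k$. Take coordinates with $L=\Z^2$,
and let
$$R=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
C=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
H=\begin{pmatrix}0&-1\\1&1\end{pmatrix}.$$

We quote the following classical facts \cite{B-Z}. The 13 groups $\Pi$ in
Table \ref{Tab} represent the conjugacy classes of finite subgroups of $\GL(2,\Z)$.
The normalizer of $\Pi$ is $\GL(2,\Z)$ if $\Pi\subseteq\{\pm I\}$, is
$\langle-I,\Pi\rangle$ if $\Pi$ is $\langle R\rangle$ or $\langle C\rangle$, is
$\langle H,C\rangle$ if $H^2\in\Pi$, and is $\langle J,C\rangle$ otherwise. The
2-space groups are the 13 groups $L\rtimes\Pi$ and, with
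$z=\frac12(e_1+e_2)$, the groups
\begin{align*}
pg&=\langle L,\ \tfrac12e_1+R\rangle,& pmg&=\langle L,\ -I,\ \tfrac12e_1+R\rangle,\\
pgg&=\langle L,\ -I,\ z+R\rangle,& p4g&=\langle L,\ J,\ z+R\rangle.
\end{align*}

The translations that normalize $\M$, taken modulo $L$, form the group $Q$ of
points of $\R^2/\Z^2$ fixed by $\Pi$. The quotient $S=\Aff(\M)/Q$ embeds, by linear
parts, in the normalizer of $\Pi$ modulo $\Pi$. Except for $pmg$, the matrices in
the column $S$ of Table \ref{Tab} normalize $\M$ and represent all of this last
group. For $pmg$, no element of $N_A(\M)$ exchanges $R$ and $-R$, since only $-R$
is the linear part of an involution of $\M$; so $S=1$. In each case
$\Aff(\M)=Q\rtimes S$.

\begin{table}[ht]
\begin{tabular}{lllllrr}
$\M$ & $\Pi$ & $Q$ & $S$ & $\Aff(\M)$ & circle & interval\\
\hline
$p1$ & $1$ & $\R^2/\Z^2$ & $\GL(2,\Z)$ & $Q\rtimes S$ & 7 & 34\\
$p2$ & $\langle-I\rangle$ & $\Z_2^2$ & $\PGL(2,\Z)$ & $Q\rtimes S$ & 10 & 40\\
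$pm,\,pg$ & $\langle R\rangle$ & $\R/\Z\times\Z_2$ & $\langle-I\rangle$ &
  $\mathrm{O}(2)\times\Z_2$ & 4 & 21\\
$cm$ & $\langle C\rangle$ & $\R/\Z$ & $\langle-I\rangle$ & $\mathrm{O}(2)$ & 2 & 6\\
$pmm,\,pgg$ & $\langle-I,R\rangle$ & $\Z_2^2$ & $\langle C\rangle$ & $D_4$ & 5 & 12\\
$pmg$ & $\langle-I,R\rangle$ & $\Z_2^2$ & $1$ & $D_2$ & 4 & 10\\
$cmm$ & $\langle-I,C\rangle$ & $\Z_2$ & $\langle R\rangle$ & $D_2$ & 4 & 10\\
$p4$ & $\langle J\rangle$ & $\Z_2$ & $\langle C\rangle$ & $D_2$ & 4 & 10\\
$p4m,\,p4g$ & $\langle J,C\rangle$ & $\Z_2$ & $1$ & $D_1$ & 2 & 3\\
$p3$ & $\langle H^2\rangle$ & $\Z_3$ & $\langle-I,C\rangle$ & $D_6$ & 6 & 13\\
$p3m1$ & $\langle H^2,C\rangle$ & $\Z_3$ & $\langle-I\rangle$ & $D_3$ & 3 & 4\\
$p31m$ & $\langle H^2,-C\rangle$ & $1$ & $\langle-I\rangle$ & $D_1$ & 2 & 3\\
$p6$ & $\langle H\rangle$ & $1$ & $\langle C\rangle$ & $D_1$ & 2 & 3\\
$p6m$ & $\langle H,C\rangle$ & $1$ & $1$ & $1$ & 1 & 1
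\end{tabular}

\medskip
\caption{The number of classes of fibrations for each generic fiber}\label{Tab}
\end{table}

\begin{theorem}\label{T:three}
The sizes of $\Iso(C_\infty,\M)$ and $\Iso(D_\infty,\M)$ are given in the last two
columns of Table \ref{Tab}. Thus the compact, connected, flat $3$-orbifolds have
$67$ affine classes of fibrations over a circle and $206$ over an interval.
\end{theorem}
\begin{proof}
The case $p6m$ is trivial. There are four other cases.

(1) Let $\Aff(\M)=D_k$, so that $T=1$. Each element is conjugate to its inverse,
so the first number is the number of conjugacy classes. Let $e=\gcd(2,k)$. The
involutions are $e$ central rotations and $e$ classes of reflections. There are
$e(e+1)/2$ classes of pairs of these rotations, and $e^2$ classes of mixed pairs.
Index the reflections by $i\in\Z_k$; conjugation acts by the maps
$i\mapsto\pm i+2j$. So a pair of reflections is classified by the distance
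$d\le k/2$ between its indices together with, when $k$ and $d$ are even, their
common parity. For $k=1,2,3,4,6$, the totals are $3,10,4,12,13$.

(2) Let $\Aff(\M)=\mathrm{O}(2)$ or $\mathrm{O}(2)\times\Z_2$, so that
$T=\mathrm{SO}(2)$. Then $\Out(\M)$ is $\Z_2$ or $\Z_2^2$, and it acts trivially on
$X(\M)$, which has 3 or 6 elements. There are 6 or 21 unordered pairs.

(3) Let $\M=p1$, so that $T=Q$ and $\Out(\M)=\GL(2,\Z)$. The elements of finite
order fall into the 7 classes of $I,-I,R,C,H^2,J,H$, each closed under inversion.
The part of $X(\M)$ over an involution $\sigma$ is
$\{x\in Q:x+\sigma x=0\}/(I-\sigma)Q$. It has $4,1,2,1$ elements for
$\sigma=I,-I,R,C$. The reflections in $\langle H,C\rangle$ are conjugate to $C$
rather than to $R$, as they are not congruent to $I$ modulo 2. The list of groups
$\Pi$ gives the following classes of pairs of involutions generating a finite
group. Below each is the number of orbits of pairs in $X(\M)$ lying over it.
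$$\begin{array}{ccccc}
\{I,I\}&\{I,-I\}&\{-I,-I\}&\{I,R\}&\{I,C\}\\ 4&2&1&8&3\\[3pt]
\{-I,R\}&\{-I,C\}&\{R,R\}&\{C,C\}&\{R,-R\}\\ 2&1&3&1&3\\[3pt]
\{C,-C\}&\{R,C\}&\{C,CH^2\}&\{-C,-CH^2\}&\{C,CH\}\\ 1&2&1&1&1
\end{array}$$
These numbers follow from three observations. The group $\GL(2,\Z)$ induces all
permutations of the three points of order 2 in $Q$. The centralizer
$\langle-I,R\rangle$ of $R$ fixes these points and the classes over $\pm R$. The
matrix $C$ exchanges two of the points, and it exchanges $R$ and $-R$. The total
is 34.

(4) Let $\M=p2$, so that $T=1$ and $Q=\Z_2^2$. Let $r,c,j,h$ be the images of
$R,C,J,H$ in $\PGL(2,\Z)$. The elements $1,r,c,j,h$ represent the classes of finite
order. The centralizer of each of $r,c,j$ is $\{1,r,c,j\}$. On $Q$, the element
$r$ acts trivially, while $c$ and $j$ swap the coordinates and fix $\{0,z\}$.
Conjugation by $y\in Q$ sends $x\sigma$ to $(x+y+\sigma y)\sigma$. Hence there are
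$2,3,2,2,1$ conjugacy classes over $1,r,c,j,h$. Each is closed under inversion,
which gives 10.

The involutions over $\sigma$ are the $x\sigma$ with $\sigma x=x$. The classes of
pairs $\{x_1\sigma_1,x_2\sigma_2\}$ are as follows.
\begin{itemize}
\item Over $\{1,1\}$: unordered pairs in $Q$ modulo $\GL(2,\Z_2)$, giving 4.
\item Over $\{1,r\}$: ordered pairs in $Q$ modulo the swap, giving 10.
\item Over $\{r,r\}$: unordered pairs in $Q$ modulo the swap, giving 7.
\item Over $\{1,c\},\{1,j\},\{r,c\},\{r,j\}$: we can make $x_2=0$, and $x_1$ is
determined up to the swap, giving 3 each.
\item Over $\{c,c\},\{j,j\},\{c,j\}$: the only invariant is $x_1+x_2\in\{0,z\}$,
giving 2 each.
\item Over $\{c,ch\}$: the four pairs are permuted freely by $Q$, since $h$ fixes
only $0$, giving 1.
\end{itemize}
By the list of groups $\Pi$ containing $-I$, there are no other cases. The total
is 40.
\end{proof}

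\noindent{\bf Remark 2.}
For every fiber, these numbers agree with Theorems 29--45 of \cite{R-T-II}; see also
\cite{R-T-3}. The description of the 3-space groups by fibrations with
1-dimensional fibers is due to Conway et al.\ \cite{C-T}.

\end{document}
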